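\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\sm}{\setminus}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\crit}{\chi_{\rm cr}}
\newcommand{\vb}{\mathbf}
\newcommand{\maxnorm}[1]{\lVert #1\rVert_\infty}
\newcommand{\fc}{flexi-chromatic}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2.}}
\DeclareMathOperator{\ord}{\mathbf{ord}}
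\DeclareMathOperator{\wid}{wd}

\title{A short proof of the tiling framework theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hurley, Joos and Lang proved that a graph which robustly satisfies three conditions, on space, divisibility and linkage, contains all suitably flexible graphs of bounded degree with components of sublinear order.
We give a short proof of this theorem in its full generality.
Every clique of the reduced graph receives its own super-regular block, and discrepancies in size are repaired by moving host vertices between blocks.
Apart from the Regularity Lemma and the Blow-Up Lemma for a single clique, the argument needs only elementary probability and linear algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Many problems in extremal graph theory ask for conditions on an $n$-vertex host graph $G$ that guarantee a spanning copy of a guest graph $H$.
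A much studied case is that of a \emph{perfect $F$-tiling}, where $H$ consists of $n/v(F)$ disjoint copies of a fixed graph $F$.
For $F=K_k$, Hajnal and Szemer\'edi~\cite{HS70} showed that minimum degree $(1-1/k)n$ is enough.
This was extended to all $F$ of chromatic number $\chi(F)=k$ by Alon and Yuster~\cite{AY96} with an error term $o(n)$, and by Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS01} with an error term $O(1)$.

Koml\'os~\cite{Kom00} found that almost perfect tilings are governed by a finer parameter.
For a graph $F$ with at least one edge, let $\alpha(F)v(F)$ be the least size of a colour class in a proper $\chi(F)$-colouring.
The \emph{critical chromatic number}
\[
\crit(F)=\frac{\chi(F)-1}{1-\alpha(F)}
\]
satisfies $\chi(F)-1<\crit(F)\le\chi(F)$.
K\"uhn and Osthus~\cite{KO09} then determined the minimum degree threshold for perfect $F$-tilings up to an additive constant.
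It is controlled by either $\crit(F)$ or $\chi(F)$, depending on divisibility properties of $F$.

Hurley, Joos and Lang~\cite{HJL} studied \emph{mixed} tilings, whose components may differ from each other and may have small linear order.
Their main result, the tiling framework theorem, also replaces the degree condition by three abstract properties of the host graph.
From it they derived mixed versions of the K\"uhn--Osthus theorem (with linear error term) for minimum degrees and degree sequences, a result for uniformly dense graphs, and an asymptotic solution to a conjecture of Koml\'os.
Later, Lang~\cite{Lan23} and Lang and Sanhueza-Matamala~\cite{LS24} developed related frameworks for hypergraphs.
These use a different notion of robustness and embed into complete blow-ups, which are too small to host components of linear order.
We know of no proof of the tiling framework theorem other than the original one.

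\smallskip

The contribution of this paper is a much shorter proof.
To state the theorem, we recall the relevant notions from~\cite{HJL}, first for the guest and then for the host.

\subsection{Guest graph properties}

A \emph{subtiling} of a graph is a union of some of its components.
For a colouring $\phi\colon V(W)\to[k]$ of a graph $W$, the vector $\ord(\phi)\in\mathbb Z^k$ lists the sizes of the colour classes.
The colouring is \emph{proper} if the two ends of each edge have different colours, and \emph{topological} if they always have the same colour.

\begin{definition}[Flexi-chromatic graphs]
A graph $W$ is \emph{properly $(k,s)$-\fc} if it has a proper $k$-colouring $\phi$, called \emph{central}, such that every $\vb z\in\mathbb Z^k$ with coordinate sum $0$ and $\maxnorm{\vb z}\le s$ equals $\ord(\phi')-\ord(\phi)$ for some proper $k$-colouring $\phi'$.
\emph{Topologically $(k,s)$-\fc} graphs are defined in the same way, using topological colourings.
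\end{definition}

The class $\cH(n,w,\Delta;\chi;t,\ell,w')$ consists of the graphs $H$ with the following properties.
\begin{enumerate}[\upshape (H1)]
\item We have $v(H)\le n$ and $\Delta(H)\le\Delta$, and all components of $H$ have order at most $w$.
\item We have $\crit(H)\le\chi$.
\item\label{H3} There are $t+1$ disjoint subtilings of $H$, each of order at most $w'$, of which $t$ are properly $(\lceil\chi\rceil,\lceil\chi\rceil w)$-\fc{} and the last one is topologically $(\ell,w)$-\fc.
\end{enumerate}

\subsection{Host graph properties}

Write a rational $\chi>1$ as $k-1+a/b$, where $k=\lceil\chi\rceil$ and $0<a\le b$ are coprime integers.
Let $B_\chi$ be the complete $k$-partite graph with part sizes $a,b,\dots,b$.
So no part of $B_\chi$ has more than $v(B_\chi)/\chi$ vertices.
A \emph{fractional $B$-tiling} of $G$ gives a weight $\omega(\psi)\ge0$ to each homomorphism $\psi$ from $B$ to $G$ in such a way that the weight $\sum_\psi\omega(\psi)|\psi^{-1}(v)|$ on each vertex $v$ is at most $1$.
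It is \emph{$(1-\rho)$-perfect} if these vertex weights add up to at least $(1-\rho)v(G)$.

Let $J$ be a $k$-uniform hypergraph.
Its \emph{tight components} are the classes of the equivalence relation on $E(J)$ generated by the pairs with $|e\cap f|=k-1$, and its \emph{loose components} are obtained likewise from the pairs with $e\cap f\ne\emptyset$.
We call $J$ \emph{$(t,\ell)$-connected} if it has a subgraph whose edges cover $V(J)$ and which has at most $t$ tight and at most $\ell$ loose components.
We call $J$ \emph{linked} if for every vertex $v$ there are edges $e\ni v$ and $f\not\ni v$ with $|e\cap f|=k-1$.
Finally, $K_k(G)$ is the hypergraph on $V(G)$ whose edges are the $k$-cliques of $G$.

\begin{definition}[Tiling framework]
A \emph{$(\chi,\rho;t,\ell)$-tiling framework} is a graph $G$ for which
\begin{enumerate}[\upshape (F1)]
\item\label{F1} there is a $(1-\rho)$-perfect fractional $B_\chi$-tiling of $G$, \hfill (space)
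\item\label{F2} the hypergraph $K_{\lceil\chi\rceil}(G)$ is $(t,\ell)$-connected, and \hfill (divisibility)
\item\label{F3} the hypergraph $K_{\lceil\chi\rceil}(G)$ is linked. \hfill (linkage)
\end{enumerate}
\end{definition}

\subsection{Main result}

A \emph{$(\mu,\mu)$-approximation} of an $n$-vertex graph $G$ is a subgraph on at least $(1-\mu)n$ vertices in which each remaining vertex has lost at most $\mu n$ of its neighbours.
We call $G$ a \emph{$\mu$-robust} $(\chi,\rho;t,\ell)$-tiling framework if all its $(\mu,\mu)$-approximations are $(\chi,\rho;t,\ell)$-tiling frameworks.

\begin{theorem}[Tiling framework theorem {\cite[Theorem 1.7]{HJL}}]\label{thm:main}
Let $\chi,\Delta>1$ and $\mu>0$, where $\chi$ and $\mu$ are rational.
There are $\rho,\xi>0$ and $n_0$ such that the following holds whenever $n\ge n_0$, $w\le\xi n$, $w'\le\sqrt\xi n$ and $t,\ell\ge1$.
Every $\mu$-robust $(\chi+\mu,\rho;t,\ell)$-tiling framework on $n$ vertices contains every graph in $\cH(n,w,\Delta;\chi;t,\ell,w')$.
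\end{theorem}

The original proof occupies Sections 7--15 and Appendix C of~\cite{HJL}.
It passes through two framework versions of Koml\'os' theorem, which leads to nested applications of the Regularity Lemma.
It also relies on the Graph Removal Lemma, a fractional form of Koml\'os' theorem, a result on bounded degree covers, and Blow-Up Lemmas with buffers and with image restrictions.
We need none of these, and we use no lemma of~\cite{HJL}.
We apply the Regularity Lemma once, and the classical Blow-Up Lemma only to complete $k$-partite configurations.

Several ideas are borrowed.
From~\cite{HJL} we keep the observation that space and divisibility pass to the reduced graph, the routing of discrepancies along paths, and the roles of the \fc{} subtilings: the topological one balances loose components, and the proper ones finish off tight components after an approximate correction by permuting colours.
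Splitting clusters according to a fractional tiling of the reduced graph is a technique of Martin and Skokan~\cite{MS17} and of Martin, Mycroft and Skokan~\cite{MMS17}.
Moving host vertices between super-regular tuples is a standard device, see for example~\cite{KSS01,BST09}.
Lemma~\ref{lem:rounding} is a form of the Shapley--Folkman lemma~\cite{Sta69}, and Lemma~\ref{lem:sampling} is a routine use of $4$-cycle counting in the spirit of~\cite{CGW89}.
The saving comes from giving \emph{every} clique of the reduced graph its own block, with a size chosen after the exceptional vertices have been placed.

\subsection{Organisation of the paper}

Sections~\ref{sec:outline} and~\ref{sec:notation} contain an outline and our notation.
In Section~\ref{sec:guest} we colour and split guest graphs, and Section~\ref{sec:tools} collects the regularity tools.
In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from a lemma on the host graph, which is proved in Section~\ref{sec:host}.
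Section~\ref{sec:conclusion} contains some closing remarks.

\section{Proof outline}\label{sec:outline}

Let $k=\lceil\chi+\mu\rceil$, and let $R$ be a reduced graph of $G$.
We partition $V(G)$ into super-regular $k$-tuples, called blocks, one for each $k$-clique of $R$.
The size of each part is a sum of three terms.
The first comes from the fractional tiling.
The second makes room for the exceptional vertices, which the linkage property lets us spread evenly.
The third ensures that the part has linear size.
The parts can be much too small to inherit regularity automatically, so we choose them at random.
All that we retain of the space property is that no part holds much more than a $1/(\chi+\mu)$ fraction of its block.

By the Blow-Up Lemma, it remains to distribute the components of $H$ among the blocks and to colour them with exactly the right class sizes.
The bound on the parts allows us to do this up to a small error.
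To remove the error, we move vertices of $G$.
Two parts can exchange vertices if they come from the same cluster, or if they lie opposite the same $(k-1)$-clique of $R$.
Such moves carry all the errors of a tight component into one block, where a properly \fc{} subtiling cancels them.
They need not be able to change the number of vertices in a loose component, so we get these numbers right beforehand with the topologically \fc{} subtiling.

\section{Notation}\label{sec:notation}

We write $[k]=\{1,\dots,k\}$, and $x=y\pm z$ means $|x-y|\le z$.
In a hierarchy such as $\alpha\ll\beta\ll\gamma$, the constants are positive and chosen from right to left, each sufficiently small in terms of those to its right.
Cliques are identified with their vertex sets.
For disjoint vertex sets $X$ and $Y$, we denote by $e(X,Y)$ the number of edges between them, and we call $e(X,Y)/(|X||Y|)$ the \emph{density} of the pair.

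\section{Guest graph properties}\label{sec:guest}

In this section, $k\ge2$ and $w\ge1$ are integers, and all graphs have components of order at most $w$.
We begin with a rounding lemma.

\begin{lemma}[Rounding]\label{lem:rounding}
Let $\vb X_1,\dots,\vb X_p$ be random vectors, each taking finitely many values in $[0,w]^D$.
Then we can choose a value $\vb x_i$ of each $\vb X_i$ such that $\maxnorm{\sum_i\vb x_i-\sum_i\Exp\vb X_i}\le Dw$.
\end{lemma}

\begin{proof}
Regard the probabilities $\mathbb P[\vb X_i=\vb x]$ as unknowns.
Requiring that they add up to $1$ for each $i$, and that $\sum_i\Exp\vb X_i$ keeps its value, gives $p+D$ linear equations.
This system has a non-negative solution, so it has one with at most $p+D$ non-zero entries (a basic feasible solution).
Each $i$ accounts for at least one such entry, so in this solution all but at most $D$ of the vectors are deterministic.
Fix each of the others to any of its values.
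This changes each coordinate of the sum of expectations by at most $Dw$.
\end{proof}

The \emph{width} $\wid(F)$ of a $k$-colourable graph $F$ is the maximum of $(v(F)-|\phi^{-1}(k)|)/(k-1)$ over all proper $k$-colourings $\phi$.
Width is additive over components, and $0\le\wid(F)\le v(F)$.
Moreover,
\begin{equation}\label{eq:width}
\wid(F)=\frac{v(F)}{\crit(F)}\ \text{ if }\chi(F)=k,\qquad\text{and}\qquad\wid(F)=\frac{v(F)}{k-1}\ \text{ if }\chi(F)<k.
\end{equation}
The next lemma says that the width is essentially the only restriction on the sizes of colour classes.

\begin{lemma}[Colouring]\label{lem:colouring}
Let $F$ be a $k$-colourable graph, and let $\vb u\in\mathbb R^k$ satisfy $\vb u(i)<\wid(F)$ for all $i\in[k]$.
\begin{enumerate}[\upshape (a)]
\item\label{col:approx} If $\sum_i\vb u(i)=v(F)$, then $F$ has a proper $k$-colouring $\phi$ with $\maxnorm{\ord(\phi)-\vb u}\le kw$.
\item\label{col:exact} Let $W$ be properly $(k,kw)$-\fc{} and disjoint from $F$.
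If $\vb u\in\mathbb Z^k$ and $\sum_i\vb u(i)=v(F)+v(W)$, then $F\cup W$ has a proper $k$-colouring $\phi$ with $\ord(\phi)=\vb u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{col:approx}, put $b=\wid(F)$ and $a=v(F)-(k-1)b$.
Take a proper colouring in which class $k$ has size $a$, so that the other classes have average size $b$.
The numbers $b-\vb u(i)$ are positive and add up to $b-a$.
Hence $\lambda_i=(b-\vb u(i))/(b-a)$ defines a probability distribution on $[k]$.
Permute the colours at random, sending colour $k$ to $i$ with probability $\lambda_i$ and arranging the other colours uniformly.
The expected size of class $i$ is $\lambda_ia+(1-\lambda_i)b=\vb u(i)$.
Now apply Lemma~\ref{lem:rounding} to the vectors of class sizes of the components of $F$.
This selects one permutation for each component, and these give $\phi$.

For~\ref{col:exact}, give $W$ a central colouring $\phi_0$ and apply~\ref{col:approx} to $F$ and $\vb u-\ord(\phi_0)$.
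The error is an integer vector with coordinate sum $0$ and maximum norm at most $kw$, so we can cancel it by recolouring $W$.
\end{proof}

Topological flexibility lets us cut a graph into pieces of prescribed orders.

\begin{lemma}[Splitting]\label{lem:splitting}
Let $W$ be a topologically $(\ell,w)$-\fc{} subtiling of a graph $F$.
If $1\le p\le\ell$ and $n_1,\dots,n_p\ge v(W)$ are integers with sum $v(F)$, then $F$ can be partitioned into subtilings of orders $n_1,\dots,n_p$.
\end{lemma}

\begin{proof}
Merging the colours $p,\dots,\ell$ shows that $W$ is topologically $(p,w)$-\fc.
Let $c_1,\dots,c_p$ be the class sizes of a central colouring.
List the components of $F-V(W)$ in any order.
For each $j\in[p]$, cut the list after the longest initial segment with at most $\sum_{i\le j}(n_i-c_i)$ vertices.
Each cut falls short of its target by less than $w$, and the last one is exact.
So the $j$th piece has order $n_j-c_j\pm w$, and the errors add up to $0$.
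Recolour $W$ to cancel the errors, and add its $j$th colour class to the $j$th piece.
\end{proof}

Finally, an unused colour provides proper flexibility for free.

\begin{lemma}[Spare colour]\label{lem:spare}
Every $(k-1)$-colourable graph on at least $2k^3w$ vertices has a properly $(k,kw)$-\fc{} subtiling of order at most $2k^3w$.
\end{lemma}

\begin{proof}
Greedily choose disjoint subtilings $W_1,\dots,W_{k-1}$ with orders between $2k^2w$ and $(2k^2+1)w$.
Colour $W_i$ properly with the colours $[k-1]$ such that the class $I_i$ of colour $i$ is a largest one.
Then $|I_i|\ge2kw$, and $\bigcup_iI_i$ is independent.
So for any integers $0\le y_i\le2kw$, we obtain a proper $k$-colouring of $\bigcup_iW_i$ by giving colour $k$ to $y_i$ vertices of each $I_i$.
The choice $y_i=kw$ is central: if $\vb z\in\mathbb Z^k$ has coordinate sum $0$ and $\maxnorm{\vb z}\le kw$, then switching to $y_i=kw-\vb z(i)$ changes the class sizes by $\vb z$.
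\end{proof}

\section{Tools for embedding spanning subgraphs}\label{sec:tools}

\subsection{The Regularity Lemma and the Blow-Up Lemma}

A pair $(X,Y)$ of disjoint vertex sets is \emph{$\eps$-regular} if its density is within $\eps$ of the density of $(X',Y')$ whenever $X'\subseteq X$, $Y'\subseteq Y$, $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$.
It is \emph{$(\eps,d)$-super-regular} if, in addition, every vertex of either set is adjacent to at least a $d$ fraction of the other set.
We use Szemer\'edi's lemma~\cite{Sze78} in its degree form~\cite[Theorem 1.10]{KS96}.

\begin{lemma}[Regularity Lemma]\label{lem:regularity}
Let $1/n\ll1/r_1\ll\eps$ and $d\in[0,1]$.
Every $n$-vertex graph $G$ has a spanning subgraph $G'$ and a vertex partition $V_0,V_1,\dots,V_r$ with $r\le r_1$ such that
\begin{enumerate}[\upshape (S1)]
\item $|V_0|\le\eps n$, and the \emph{clusters} $V_1,\dots,V_r$ have a common size $m$,
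\item $\deg_{G'}(v)\ge\deg_G(v)-(d+\eps)n$ for all $v\in V(G)$, and
\item in $G'$, every cluster is independent, and every pair of clusters is $\eps$-regular with density either $0$ or at least $d$.
\end{enumerate}
\end{lemma}

The following is the Blow-Up Lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS97} in the case where the reduced graph is a clique.
(For parts of unequal sizes, see also~\cite[Lemma 7.1]{ABH}.)

\begin{lemma}[Blow-Up Lemma]\label{lem:blow-up}
Let $1/m\ll\eps\ll d,1/k,1/\Delta,1/\kappa$.
Let $U_1,\dots,U_k$ be disjoint vertex sets of a graph $G$, with sizes between $m$ and $\kappa m$, any two of which form an $(\eps,d)$-super-regular pair.
Then $G[U_1\cup\dots\cup U_k]$ contains every graph of maximum degree at most $\Delta$ that has a proper $k$-colouring with class sizes $|U_1|,\dots,|U_k|$.
\end{lemma}

\subsection{Random subsets of regular pairs}

We use McDiarmid's inequality~\cite{McD89}: if a function of $N$ independent random variables changes by at most $c$ when one variable is changed, then it deviates from its mean by more than $\lambda$ with probability at most $2\exp(-2\lambda^2/(Nc^2))$.
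The point of the next lemma is that $p$ and $q$ may be far smaller than $\eps$.

\begin{lemma}[Sampling]\label{lem:sampling}
Let $1/m\ll\eps,\gamma$ and $p,q\ge\gamma$.
Let $(X,Y)$ be an $\eps$-regular pair of density $\delta$ with $|X|=|Y|=m$.
Form $A\subseteq X$ and $B\subseteq Y$ by including vertices independently, those of $X$ with probabilities at most $p$ and those of $Y$ with probabilities at most $q$.
Then with probability at least $1-1/m$, all $A'\subseteq A$ and $B'\subseteq B$ satisfy
\[
e(A',B')=\delta|A'||B'|\pm3\eps^{1/4}pqm^2.
\]
\end{lemma}

\begin{proof}
For $a\in X$ and $b\in Y$, let $g(a,b)$ be $1-\delta$ if $ab$ is an edge and $-\delta$ otherwise.
By regularity, the sum of $g$ over any product set $X'\times Y'$ has absolute value at most $\eps m^2$.
Hence
\begin{equation}\label{eq:bilinear}
\Big|\sum_{a\in X,\,b\in Y}f(a)f'(b)g(a,b)\Big|\le4\eps m^2\qquad\text{whenever }|f|,|f'|\le1,
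\end{equation}
since the maximum is attained when $f$ and $f'$ take values in $\{-1,1\}$.
Consider
\[
Q=\sum_{a,a'\in A}\ \sum_{b,b'\in B}g(a,b)g(a,b')g(a',b)g(a',b'),
\]
and let $P(v)$ be the probability that $v$ is included.
At most $2m^3$ quadruples have $a=a'$ or $b=b'$, so
\[
\Exp Q\le2m^3+\sum_{a'\in X,\,b'\in Y}P(a')P(b')g(a',b')\sum_{a\in X,\,b\in Y}\big(P(a)g(a,b')\big)\big(P(b)g(a',b)\big)g(a,b).
\]
By~\eqref{eq:bilinear}, each inner sum has absolute value at most $4\eps pqm^2$.
Thus $\Exp Q\le2m^3+4\eps p^2q^2m^4$.
A single vertex changes $Q$ by at most $2m^3$.
So by McDiarmid's inequality, with probability at least $1-1/m$ we have $Q\le5\eps p^2q^2m^4$, $|A|\le2pm$ and $|B|\le2qm$.
In this case, two applications of the Cauchy--Schwarz inequality give
\[
\Big(\sum_{a\in A',\,b\in B'}g(a,b)\Big)^4\le|A'|^2\Big(\sum_{b,b'\in B'}\sum_{a\in A}g(a,b)g(a,b')\Big)^2\le|A'|^2|B'|^2Q\le80\eps(pqm^2)^4.\qedhere
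\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main} (Tiling framework theorem)}\label{sec:main}

From now on, $\chi$, $\Delta$ and $\mu$ are fixed as in the theorem, and all further constants may depend on them.
Set $k=\lceil\chi+\mu\rceil$ and $\chi'=\max\{\chi,k-1\}$, so that
\[
k-1\le\chi'<\chi+\mu\le k.
\]

A \emph{slot} of a graph $R$ is a pair $s=(K,x)$, where $K$ is a $k$-clique of $R$ and $x\in K$.
We say that $s$ is a slot \emph{of} $K$ and \emph{at} $x$.
Two slots $(K,x)$ and $(K',x')$ are \emph{adjacent} if $x=x'$ or $K\sm\{x\}=K'\sm\{x'\}$.
Given a partition $\{U_s\}$ of $V(G)$ indexed by the slots, the \emph{block} $U_K$ is the union of the $k$ parts $U_s$ that belong to the slots of $K$.
A block is \emph{universal} if $G[U_K]$ contains every graph of maximum degree at most $\Delta$ that has a proper $k$-colouring whose class sizes are the sizes of these parts.

The following lemma contains all that we need to know about the host graph.
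One should think of $C_s$ as the set of candidates for the slot $s$.

\begin{lemma}[Lemma for $G$]\label{lem:host}
There are $\rho,\gamma>0$ such that the following holds for all sufficiently large $n$ and all $t,\ell\ge1$.
If $G$ is a $\mu$-robust $(\chi+\mu,\rho;t,\ell)$-tiling framework on $n$ vertices, then there are a graph $R$, a partition $\{U_s\}$ of $V(G)$ indexed by the slots of $R$, and sets $C_s\supseteq U_s$ such that
\begin{enumerate}[\upshape (G1)]
\item\label{G1} $K_k(R)$ is $(t,\ell)$-connected,
\item\label{G2} $\gamma n\le|U_s|\le|U_K|/\chi'-3\gamma n$ whenever $s$ is a slot of $K$,
\item\label{G3} $|U_s\cap C_{s'}|\ge\gamma n$ whenever $s$ and $s'$ are adjacent, and
\item\label{G4} if a partition $\{U'_s\}$ arises from $\{U_s\}$ by moving at most $\gamma n$ vertices and $U'_s\subseteq C_s$ for all $s$, then all its blocks are universal.
\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lem:host} in the next section, and first derive the theorem from it.

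\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\rho$ and $\gamma$ from Lemma~\ref{lem:host}, and let $1/n\ll\xi\ll\theta\ll\gamma,1/k$.
Given $G$, obtain $R$, $\{U_s\}$ and $\{C_s\}$ from the lemma, and let $\cK$ be the set of $k$-cliques of $R$.
By~\ref{G2}, there are at most $1/\gamma$ slots, and so $2|\cK|\le1/\gamma$.

Let $H\in\cH(n,w,\Delta;\chi;t,\ell,w')$.
We may assume that $H$ has an edge and that $w$ is an integer.
Note that $\chi(H)\le\lceil\chi\rceil\le k$, and that $\wid(H)\ge v(H)/\chi'$ by~\eqref{eq:width}.
An isolated vertex has width $1/(k-1)\ge1/\chi'$.
So after adding isolated vertices, we have $v(H)=n$ and $\wid(H)\ge n/\chi'$.

\step{1}{Roots and bins}
Let $J\subseteq K_k(R)$ witness~\ref{G1}.
Pick one edge from each tight component of $J$, and call these at most $t$ cliques \emph{roots}.
We partition the slots into \emph{bins}: the $k$ slots of a root form one bin, and every other slot is a bin by itself.
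For a bin $\beta$, write $U_\beta=\bigcup_{s\in\beta}U_s$.
Let $\Gamma$ be the graph in which two bins are joined if they contain adjacent slots.

\begin{claim}\label{cla:bins}
The graph $\Gamma$ has at most $\ell$ components, and each of them contains the bin of a root.
\end{claim}

\begin{proof}[Proof of the claim]
The slots at a vertex $x\in V(R)$ are pairwise adjacent, so their bins lie in a single component $c(x)$ of $\Gamma$.
Every component is of this form.
The function $c$ is constant on each root.
Suppose that $c$ is constant on $K\in\cK$, and that $K'\in\cK$ arises from $K$ by replacing $x$ with $x'$.
Then $(K,x)$ and $(K',x')$ are adjacent, so $c(x)=c(x')$ and $c$ is constant on $K'$.
It follows that $c$ is constant on every edge of $J$, and hence on every loose component of $J$.
The claim follows, since the edges of $J$ cover $V(R)$ and each loose component contains a root.
\end{proof}

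\step{2}{Allocating most of $H$}
Set aside disjoint subtilings of $H$ of order at most $\sqrt\xi n$ each, namely a topologically $(\ell,w)$-\fc{} subtiling $W_0$ and a properly $(k,kw)$-\fc{} subtiling $W_K$ for every root $K$.
If $\lceil\chi\rceil=k$, then~\ref{H3} provides all of these.
Otherwise $H$ is $(k-1)$-colourable, and we take $W_0$ from~\ref{H3} and find the $W_K$ one after another by Lemma~\ref{lem:spare}.
Together, these subtilings have at most $\theta^2n/2$ vertices.

Next we partition the remaining components into subtilings $H_0$ and $H_K$, $K\in\cK$.
Send each component to $H_K$ with probability $(1-\theta)|U_K|/n$, and to $H_0$ with probability $\theta$.
Apply Lemma~\ref{lem:rounding} to the vectors that record the contribution of a component to the $2|\cK|$ numbers $v(H_K)$ and $\wid(H_K)$.
The rounding error is at most $w/\gamma\le\theta^2n/2$.
So there is an outcome in which, for every $K\in\cK$ and every slot $s$ of $K$,
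\begin{equation}\label{eq:shares}
v(H_K)=(1-\theta)|U_K|\pm\theta^2n\qquad\text{and}\qquad\wid(H_K)\ge(1-\theta)\frac{|U_K|}{\chi'}-\theta^2n>|U_s|+2\gamma n,
\end{equation}
where the last inequality uses~\ref{G2}.

We now define the \emph{demand} $h(\beta)$ of each bin.
For the bin $\beta$ of a root $K$, let $h(\beta)=v(H_K)+v(W_K)$.
If $K$ is not a root, we colour $H_K$ properly, using the slots of $K$ as colours.
To do so, apply Lemma~\ref{lem:colouring}\ref{col:approx} with the target sizes $v(H_K)|U_s|/|U_K|=(1-\theta)|U_s|\pm\theta^2n$, which are below $\wid(H_K)$ by~\eqref{eq:shares}.
Let $h(\{s\})$ be the size of the class of colour $s$.
In both cases, the \emph{surplus} of a bin $\beta$ satisfies
\[
|U_\beta|-h(\beta)=\theta|U_\beta|\pm2\theta^2n.
\]
So every surplus is at least $\theta\gamma n/2\ge v(W_0)$, and the total surplus is at most $2\theta n$.

\step{3}{Balancing the components of $\Gamma$}
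Since $v(H)=n$, the total surplus equals $v(H_0\cup W_0)$.
By Claim~\ref{cla:bins} and Lemma~\ref{lem:splitting}, we can partition $H_0\cup W_0$ into subtilings, one for each component of $\Gamma$, whose order is the total surplus of that component.
Add each of them to $H_K$ for some root $K$ whose bin lies in the component, and raise the demand of this bin accordingly.
Now every vertex of $H$ belongs to some $H_K$ or $W_K$ with $K\in\cK$, and no width has decreased.
The surpluses add up to $0$ on each component of $\Gamma$, and the positive ones add up to at most $2\theta n$.

\step{4}{Moving host vertices}
Within each component of $\Gamma$, match the units of positive surplus to the units of negative surplus, and join each matched pair by a path in $\Gamma$ from the former to the latter.
This gives at most $2\theta n$ paths with fewer than $1/\gamma$ edges each.
For every step from $\beta$ to $\beta'$ on every path, take adjacent slots $s\in\beta$ and $s'\in\beta'$, and move a vertex of $U_s\cap C_{s'}$ to the part of $s'$.
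There are at most $2\theta n/\gamma\le\gamma n$ moves, so by~\ref{G3} we can use a different vertex for each of them.
The resulting partition $\{U'_s\}$ satisfies $|U'_\beta|=h(\beta)$ for every bin $\beta$, and its blocks are universal by~\ref{G4}.

\step{5}{Embedding $H$}
If $K$ is not a root, then the colouring of $H_K$ from Step 2 has class sizes $|U'_s|$.
If $K$ is a root, then $|U'_K|=v(H_K)+v(W_K)$, and each slot $s$ of $K$ satisfies $|U'_s|\le|U_s|+\gamma n<\wid(H_K)$ by~\eqref{eq:shares}.
So Lemma~\ref{lem:colouring}\ref{col:exact} gives a proper colouring of $H_K\cup W_K$ with class sizes $|U'_s|$.
By universality, each block contains its share of $H$, and hence $H\subseteq G$.
\end{proof}

\section{Proof of Lemma for $G$}\label{sec:host}

\begin{proof}[Proof of Lemma~\ref{lem:host}]
Let $d$ be sufficiently small in terms of $\chi$, $\Delta$ and $\mu$, and choose
\[
1/n\ll\rho,\gamma\ll1/r_1\ll\eps\ll\eta\ll\eps'\ll d.
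\]

\step{1}{The reduced graph}
Apply Lemma~\ref{lem:regularity} to obtain $G'$, $V_0,\dots,V_r$ and $m$.
From here on, edges and neighbourhoods refer to $G'$.
Let $R$ be the graph on $[r]$ whose edges are the pairs of clusters of positive density.
The graph $G'-V_0$ is a $(\mu,\mu)$-approximation of $G$, and so it is a $(\chi+\mu,\rho;t,\ell)$-tiling framework.
Sending each of its vertices to the index of its cluster defines a surjective homomorphism $\pi$ to $R$.

Consider a subgraph of $K_k(G'-V_0)$ that witnesses~\ref{F2}.
Its image under $\pi$ is a subgraph of $K_k(R)$ that covers $[r]$.
Cliques that share $j$ vertices have images that share at least $j$ vertices, so the numbers of tight and loose components do not increase.
This proves~\ref{G1}.

Next let $\omega$ be a fractional tiling of $G'-V_0$ as in~\ref{F1}, and let $P_1,\dots,P_k$ be the parts of $B_{\chi+\mu}$.
We define a weight $p(s)\ge0$ for each slot, starting from zero.
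For every homomorphism $\psi$ and every $(z_1,\dots,z_k)\in P_1\times\dots\times P_k$, the vertices $x_i=\pi(\psi(z_i))$ form a $k$-clique $K$ of $R$.
For each $i\in[k]$, add $\omega(\psi)|P_i|/(m|P_1|\cdots|P_k|)$ to $p(K,x_i)$.
Then $m\sum_{s\text{ at }x}p(s)$ is the total weight that $\omega$ puts on $V_x$, which lies between $m-\rho rm$ and $m$.
Moreover, no $P_i$ holds more than a $1/(\chi+\mu)$ fraction of $B_{\chi+\mu}$.
Thus for every slot $(K,x)$,
\begin{equation}\label{eq:p}
1-\eps\le\sum_{s\text{ at }x}p(s)\le1\qquad\text{and}\qquad p(K,x)\le\frac1{\chi+\mu}\sum_{y\in K}p(K,y).
\end{equation}

\step{2}{Placing the exceptional vertices}
For a slot $s=(K,x)$, let $C_s$ be the set of all vertices of $G$ that have at least $dm/2$ neighbours in $V_y$ for every $y\in K\sm\{x\}$.
By regularity,
\begin{equation}\label{eq:typical}
|V_x\sm C_s|\le k\eps m\qquad\text{for every slot $s$ at $x$.}
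\end{equation}

\begin{claim}\label{cla:link}
For every $v\in V(G)$ and every $I\subseteq[r]$ with $|I|\le\mu r/2$, there is a slot $s=(K,x)$ with $v\in C_s$ and $K\cap I=\emptyset$.
\end{claim}

\begin{proof}[Proof of the claim]
Delete from $G'$ all vertices of $V_0\cup\bigcup_{y\in I}V_y$ other than $v$.
Also delete the edges from $v$ to those clusters in which it has fewer than $dm/2$ neighbours.
We have deleted at most $(\mu/2+\eps)n$ vertices, and compared with $G$ each degree has dropped by at most $(\mu/2+2d)n$.
So the result is a $(\mu,\mu)$-approximation of $G$.
By~\ref{F3}, it contains a $k$-clique $f\not\ni v$ in which $v$ has at least $k-1$ neighbours.
Take $K=\pi(f)$, and let $x$ be the image of the remaining vertex of $f$.
\end{proof}

Call $v\in V_x$ \emph{bad} if the slots $s$ at $x$ with $v\notin C_s$ have total $p$-weight greater than $\eta$.
By~\eqref{eq:p}, \eqref{eq:typical} and double counting, each cluster has at most $k\eps m/\eta$ bad vertices.
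Let $Z$ consist of $V_0$ and all bad vertices, so that $|Z|\le\eta^3rm$.

We assign the vertices $v\in Z$, one at a time, to slots $s$ with $v\in C_s$.
The \emph{load} of $x\in[r]$ is the number of vertices assigned so far to slots of cliques that contain $x$.
At any time, at most $2k|Z|/(\eta^2m)\le\mu r/2$ elements of $[r]$ have load at least $\eta^2m/2$, and by Claim~\ref{cla:link} we can choose a clique that avoids them.
So all final loads are at most $\eta^2m$.
Let $Z_s$ be the set of vertices assigned to $s$, and let $z(K)$ be the number of vertices assigned to slots of $K$.

\step{3}{Splitting the clusters}
The intended size of the part of a slot $s=(K,x)$ is
\[
m_s=p(s)m+\frac{z(K)}{\eta}+\frac{\eta m}{r^{k-1}}.
\]
Let $m_K$ be the sum of $m_s$ over the slots of $K$.
The last two terms are the same for all $k$ slots of $K$, and $k\ge\chi+\mu$.
Together with~\eqref{eq:p} and $\gamma\ll1/r_1,\eta$, this gives
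\begin{equation}\label{eq:m}
m_s\le\frac{m_K}{\chi+\mu},\qquad|Z_s|\le\eta m_s\qquad\text{and}\qquad\gamma n\le\eta m_s.
\end{equation}
Summed over the slots at a fixed $x$, each of the last two terms contributes at most $\eta m$, by the bound on the loads and because $x$ lies in at most $r^{k-1}$ cliques.
So for every $v\in V_x\sm Z$, the sum $\sigma(v)$ of $m_s$ over the slots $s$ at $x$ with $v\in C_s$ equals $(1\pm2\eta)m$.

Independently, let each $v\in V_x\sm Z$ pick one of these slots, choosing $s$ with probability $m_s/\sigma(v)=(1\pm3\eta)m_s/m$.
Let $A_s$ be the set of vertices that pick $s$, and put $U_s=A_s\cup Z_s$.
Then $\{U_s\}$ is a partition of $V(G)$ with $U_s\subseteq C_s$.

If $s$ is a slot at $x$, then all but at most $\eta m$ vertices of $V_x$ lie in $C_s\sm Z$.
Hence $\Exp|A_s\cap Y|=(|Y|/m\pm4\eta)m_s$ for every $Y\subseteq V_x$.
By McDiarmid's inequality and a union bound, with probability $1-o(1)$ we have
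\begin{equation}\label{eq:sizes}
|A_s\cap Y|=(|Y|/m\pm5\eta)m_s
\end{equation}
for every slot $s=(K,x)$ and every set $Y$ of the form $V_x$, $V_x\cap N(v)$ or $V_x\cap C_{s'}$.
Next, let $s=(K,x)$ and $s'=(K,y)$ be distinct slots of one clique, and let $\delta_{xy}$ be the density of $(V_x,V_y)$.
Apply Lemma~\ref{lem:sampling} with $2m_s/m$ and $2m_{s'}/m$ in place of $p$ and $q$.
As $12\eps^{1/4}\le\eta$, with probability $1-o(1)$ all such pairs of slots satisfy
\begin{equation}\label{eq:edges}
e(X,Y)=\delta_{xy}|X||Y|\pm\eta m_sm_{s'}\qquad\text{for all $X\subseteq A_s$ and $Y\subseteq A_{s'}$.}
\end{equation}
Fix an outcome for which~\eqref{eq:sizes} and~\eqref{eq:edges} hold.

\step{4}{Checking the properties}
By~\eqref{eq:m} and~\eqref{eq:sizes}, we have $|U_s|=(1\pm6\eta)m_s$.
So if $s$ is a slot of $K$, then $|U_s|\ge\gamma n$ and
\[
|U_s|+3\gamma n\le(1+9\eta)m_s\le\frac{1+9\eta}{1-6\eta}\cdot\frac{|U_K|}{\chi+\mu}\le\frac{|U_K|}{\chi'},
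\]
which is~\ref{G2}.

For~\ref{G3}, let $s$ be a slot at $x$ and let $s'$ be adjacent to $s$.
Then $s'$ is also at $x$, or $C_{s'}=C_s$.
In both cases $|V_x\sm C_{s'}|\le k\eps m$ by~\eqref{eq:typical}, and so~\eqref{eq:sizes} gives $|U_s\cap C_{s'}|\ge m_s/2\ge\gamma n$.

Finally, let $\{U'_s\}$ be as in~\ref{G4}.
By~\eqref{eq:m}, each $U'_s$ differs from $A_s$ in at most $2\eta m_s$ vertices, and so $|U'_s|=(1\pm7\eta)m_s$.
Let $s=(K,x)$ and $s'=(K,y)$ be distinct.
At most $5\eta m_sm_{s'}$ pairs of $U'_s\times U'_{s'}$ lie outside $A_s\times A_{s'}$.
Therefore~\eqref{eq:edges} yields
\[
e(X,Y)=\delta_{xy}|X||Y|\pm7\eta|U'_s||U'_{s'}|\qquad\text{for all $X\subseteq U'_s$ and $Y\subseteq U'_{s'}$.}
\]
Since $\eta\ll\eps'$, the pair $(U'_s,U'_{s'})$ is $\eps'$-regular.
Each $v\in U'_s\subseteq C_s$ has at least $dm/2$ neighbours in $V_y$.
By~\eqref{eq:sizes}, it has at least $(d/2-7\eta)m_{s'}\ge(d/3)|U'_{s'}|$ neighbours in $U'_{s'}$.
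By symmetry, the pair is $(\eps',d/3)$-super-regular.
Moreover,~\eqref{eq:m} implies $m_s\ge(1-\frac{k-1}{\chi+\mu})m_K$, so the parts of a block differ in size by a factor bounded in terms of $\chi$ and $\mu$.
By Lemma~\ref{lem:blow-up}, every block is universal.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The proof shows where each hypothesis of Theorem~\ref{thm:main} is needed.
Space and divisibility are used for the single approximation $G'-V_0$, and only the linkage property has to hold in many approximations (Claim~\ref{cla:link}).
The bound on $\Delta(H)$ enters only through the Blow-Up Lemma.

Because of the Regularity Lemma, the constants $\rho$ and $\xi$ that we obtain are extremely small, as they are in~\cite{HJL}.
For a fixed tile and a different notion of robustness, Lang~\cite{Lan23} avoids regularity altogether.
It would be interesting to know whether this is also possible for components of linear order, at least under minimum degree conditions.

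\end{document}
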